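# A Counting Proof for the Synthesis of Temporal Causes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the cause-synthesis theorem of Finkbeiner, Frenkel, Metzger, and Siber. The theorem says that a temporal cause, if it exists, is the complement of the upward closure of the negated effect. For ω-regular effects and similarity relations on lasso-shaped traces, it also provides a Büchi automaton for the cause of doubly exponential size. The known proof invokes Büchi complementation twice as an external result. We replace this result with a pigeonhole argument: a word rejected by an $n$-state automaton can be cut into blocks such that no run visits accepting states in more than $2n$ of them. Rejection is then certified by one bounded counter per state. We recover the full theorem, including its size bound, directly from the definitions.

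**Keywords:** Temporal causality · Cause synthesis · Büchi automata · Complementation

## 1 Introduction

A counterexample shows that a reactive system violates its specification, but not which input behavior is responsible. Coenen et al. [6] introduced *temporal causality* to identify this behavior as a trace property. Finkbeiner et al. [8] generalized the definition and proved that causes can be computed for all ω-regular effects. This paper gives a simpler proof of their result.

### 1.1 Synthesizing Temporal Causes

Consider a system that issues a grant in exactly those steps in which it receives a request. On the actual trace $\pi$, there is a single request, in the first step. We ask what causes the effect "eventually there is a grant", and compare input sequences by the sets of positions at which they differ from $\pi$. Only the sequence without requests avoids the effect. The sequences at least as far from $\pi$ as this one are those without a request in the first step. Removing them leaves the cause: "there is a request in the first step".

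Finkbeiner et al. show that every cause arises in this way. Their proof has three parts:

1. Three lemmas show that the remaining set is a cause when it is non-empty, that otherwise no cause exists, and that causes are unique.
2. A five-stage construction turns this set into a Büchi automaton.
3. Two of the stages complement a Büchi automaton, for which they rely on Schewe [16].

The third part carries the combinatorial difficulty. No proof can bypass it, because the theorem itself implies Büchi complementation (Remark 3). We therefore simplify this part as well, and prove it in full.

### 1.2 Contributions and Structure

After the preliminaries (Section 2) and an overview (Section 3), we characterize causes in Section 4. In Section 5 we construct the cause automaton and obtain the synthesis theorem (Theorem 1). All lemmas are proved in Appendix A. We keep the plan of Finkbeiner et al., which is to recognize the complement of the cause first, and simplify each of its parts.

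**Contributions.**

- We derive existence, uniqueness, and the form of the cause from one observation: the counterfactual condition alone has a least solution.
- We replace the external complementation theorem with a pigeonhole argument. The resulting automaton stores only a vector of counters. The proof needs no Ramsey theorem, König's lemma, determinization, iterated rank assignment, or breakpoint construction.
- We show that this automaton can time its accepting visits to coincide with those of any other accepting run. The stages for alphabet lifting, Büchi intersection, system product, and projection then become a single plain product.

## 2 Preliminaries

We use the system model of [8].

**Systems and Traces.** Let $AP$ be the disjoint union of finite sets $I$ of inputs and $O$ of outputs. A *system* $\mathcal T=(S,s_0,AP,\delta,l)$ has a finite state set $S$, an initial state $s_0$, transitions $\delta:S\times 2^I\to 2^S$, and labels $l:S\to 2^O$. Its size is $|\mathcal T|=|S|$. The set $\mathit{traces}(\mathcal T)$ consists of the words $\sigma$ with $\sigma[t]=b_t\cup l(s_{t+1})$, where $b_t\subseteq I$ and $s_{t+1}\in\delta(s_t,b_t)$ for all $t\in\mathbb N$. We write $\sigma|_I=b_0b_1\ldots$ for the input sequence of $\sigma$.

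A trace is *lasso-shaped* if it is given as $\pi=\pi[0]\ldots\pi[j-1]\,(\pi[j]\ldots\pi[k])^\omega$. We then let $|\pi|=k+1$, $\mathit{succ}(i)=i+1$ for $i<k$, and $\mathit{succ}(k)=j$. (The length used in [8] differs by an additive constant.)

**Büchi Automata.** A *nondeterministic Büchi automaton* (NBA) $\mathcal A=(Q,\Sigma,Q^0,F,\Delta)$ has a finite state set $Q$, a finite alphabet $\Sigma$, initial states $Q^0$, accepting states $F$, and transitions $\Delta:Q\times\Sigma\to 2^Q$. Its size is $|\mathcal A|=|Q|$. A *run* on $w\in\Sigma^\omega$ is a finite or infinite sequence $q_0q_1\ldots$ with $q_0\in Q^0$ and $q_{t+1}\in\Delta(q_t,w[t])$. It *visits $F$ at time $t$* if $q_t\in F$, and it is *accepting* if it does so infinitely often. The language $\mathcal L(\mathcal A)$ is the set of words with an accepting run.

**Similarity Relations.** A *similarity relation* $\le$ assigns to each input sequence $\pi|_I$ a partial order $\le_\pi$ on $(2^I)^\omega$ with least element $\pi|_I$. We read $\xi\le_\pi\rho$ as "$\xi$ is at least as close to $\pi$ as $\rho$". Traces are compared through their input sequences. The order need not be well-founded. For $X\subseteq(2^I)^\omega$, we write $\overline X$ for the complement and
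$${\uparrow}X=\{\rho\mid \exists\xi\in X.\ \xi\le_\pi\rho\}$$
for the upward closure. An NBA over $(2^I)^3$ *defines* $\le$ if it accepts $(\pi|_I,\xi,\rho)$, read letter by letter, exactly when $\xi\le_\pi\rho$.

## 3 Overview: Least Sets and Bounded Counters

### 3.1 Causes as Least Sets

A cause is a minimal set that satisfies an actuality condition and a counterfactual condition. We will see that one set $\mathsf D$ satisfies the counterfactual condition and is contained in every other set that does. Minimality and uniqueness then need no separate arguments.

### 3.2 Counting Blocks

An input sequence belongs to $\mathsf D$ if there is *no* trace at least as close to $\pi$ on which the effect automaton has *no* accepting run. So we must certify twice that an NBA rejects a word.

A bound on the number of accepting visits would be such a certificate, but it need not exist. Take the automaton for "finitely many $a$", which waits in its initial state and at some point moves to an accepting state that loops only on $b$. It rejects $ab\,ab^2\,ab^3\ldots$, although its finite runs make arbitrarily many accepting visits. However, if we cut the word before every $a$, then each run makes its accepting visits in at most two blocks.

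Suitable cuts exist for every rejected word. From each accepting visit of a run, follow the set of reachable states. These sets are nested, and on a rejected word a sufficiently late visit gives a *strictly* smaller set. We place the cuts so that two blocks later is sufficiently late. A strict chain of non-empty sets of states has at most $n$ members, so at most $2n$ blocks contain a visit.

## 4 Characterizing Temporal Causes

In this section, we recall the definition of a cause and prove its characterization. We fix a system $\mathcal T$, a trace $\pi\in\mathit{traces}(\mathcal T)$, a similarity relation $\le$, and an effect $\mathsf E\subseteq(2^{AP})^\omega$. No regularity is assumed yet.

**Definition 1 (Temporal Cause [8]).** A set $\mathsf C\subseteq(2^I)^\omega$ is a *cause* of $\mathsf E$ on $\pi$ in $\mathcal T$ if it meets three conditions.

- **SAT:** Every $\sigma\in\mathit{traces}(\mathcal T)$ with $\sigma|_I=\pi|_I$ has $\sigma|_I\in\mathsf C$ and $\sigma\in\mathsf E$.
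- **CF:** For every $\rho\in\overline{\mathsf C}$, there are $\xi\in\overline{\mathsf C}$ and $\sigma\in\mathit{traces}(\mathcal T)\setminus\mathsf E$ with $\xi\le_\pi\rho$ and $\sigma|_I=\xi$.
- **MIN:** No proper subset of $\mathsf C$ satisfies both SAT and CF.

Let $\mathsf B$ be the set of input sequences on which the system can avoid the effect, and let $\mathsf D$ be the complement of its upward closure:
$$\mathsf B=\{\sigma|_I\mid\sigma\in\mathit{traces}(\mathcal T)\setminus\mathsf E\},\qquad \mathsf D=\overline{{\uparrow}\mathsf B}.$$
This is the set $\mathsf D$ of [8]. In this notation, the first two conditions read
$$\textbf{SAT:}\ \ \pi|_I\in\mathsf C\setminus\mathsf B,\qquad\qquad \textbf{CF:}\ \ \overline{\mathsf C}\subseteq{\uparrow}(\mathsf B\cap\overline{\mathsf C}).\tag{1}$$

**Lemma 1.** *If $\pi|_I\in\mathsf B$, then $\mathsf D$ is empty and no set satisfies SAT. Otherwise, $\mathsf D$ is non-empty and is the unique cause of $\mathsf E$ on $\pi$ in $\mathcal T$.*

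The proof reads off from (1) that $\mathsf D$ is the least set satisfying CF.

The description of causes as downward closed sets follows at once. A system trace has its inputs in $\mathsf D$ iff all system traces at least as close to $\pi$ satisfy $\mathsf E$. The set of these traces lies in $\mathsf E$ by reflexivity and is downward closed in $\mathit{traces}(\mathcal T)$ by transitivity. By its definition, it contains every other set of system traces with these two properties.

*Remark 1.* The comparison with Coenen et al. [8, Theorem 1] can also be read off from (1), by the argument given there. In place of SAT, Coenen et al. require $\pi|_I\in\mathsf C$ and $\pi\in\mathsf E$. This is equivalent if no other system trace has the inputs of $\pi$. In place of CF, they require that all minimal elements of $\overline{\mathsf C}$ lie in $\mathsf B$. CF implies this, since a minimal element has only itself below it in $\overline{\mathsf C}$. The converse holds if $\le_\pi$ is well-founded, since every element of $\overline{\mathsf C}$ then lies above a minimal one. Under these two assumptions, the definitions agree.

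## 5 Cause Synthesis

We first turn the idea of Section 3.2 into an automaton (Section 5.1). We then use this automaton twice to recognize $\mathsf D$ (Section 5.2).

### 5.1 Certifying Rejection with Counters

Fix an NBA $\mathcal A=(Q,\Sigma,Q^0,F,\Delta)$ with $n$ states. A sequence of *cuts* $0=t_0<t_1<\ldots$ divides time into the *blocks* $[t_i,t_{i+1})$.

**Lemma 2.** *Let $w\notin\mathcal L(\mathcal A)$ and let $H\subseteq\mathbb N$ be infinite. There are cuts with $t_1,t_2,\ldots\in H$ such that every finite run on $w$ visits $F$ in at most $2n$ blocks.*

An automaton can count these blocks with one number per state. An odd value records that the current block already contains a visit, and a cut rounds all values up to even numbers. It suffices to require the following inequalities.

**Definition 2 (Counting Automaton).** The states of the NBA $\mathcal A^\#$ over $\Sigma$ are the $(4n+2)^n$ partial functions $g:Q\rightharpoonup\{0,\ldots,4n\}$.

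- A state $g$ is initial if it is defined on all of $Q^0$.
- A state $g$ is accepting if all its values are even.
- We have $g'\in\Delta^\#(g,a)$ if, for all $p\in\operatorname{dom}g$ and $q\in\Delta(p,a)$, the value $g'(q)$ is defined and $g'(q)\ge g(p)$, where the inequality must be strict if $p\in F$ and $g(p)$ is even.

**Lemma 3.** *The automaton $\mathcal A^\#$ accepts exactly the words $w\notin\mathcal L(\mathcal A)$. Moreover, for every such $w$ and every infinite $H\subseteq\mathbb N$, it has a run on $w$ that is in an accepting state at infinitely many times in $H$.*

Along any run of $\mathcal A$, an accepting run of $\mathcal A^\#$ forces the counter to settle on an even value, which rules out further visits to $F$. For the converse, we count the blocks of Lemma 2.

### 5.2 The Cause Automaton for ω-Regular Effects

Now let $\pi$ be lasso-shaped, let $\mathsf E=\mathcal L(\mathcal A_{\mathsf E})$, and let the NBA $\mathcal A_\le$ define $\le$.

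*Witness Automaton.* The NBA $\mathcal W$ over $2^I\times 2^I$ reads the actual inputs together with a sequence $\rho$. It guesses a trace that avoids the effect and is at least as close to $\pi$ as $\rho$. Its states are the triples $(s,r,g)$ of states of $\mathcal T$, $\mathcal A_\le$, and $\mathcal A_{\mathsf E}^\#$. A triple is initial if all three components are initial, and accepting if both $r$ and $g$ are accepting. On the letter $(a,c)$, it can move to $(s',r',g')$ iff for some $b\subseteq I$,
$$s'\in\delta(s,b),\qquad r'\in\Delta_\le\big(r,(a,b,c)\big),\qquad g'\in\Delta_{\mathsf E}^\#\big(g,\,b\cup l(s')\big).$$

**Lemma 4.** *The automaton $\mathcal W$ accepts $(\pi|_I,\rho)$ iff $\rho\notin\mathsf D$.*

For arbitrary NBAs, requiring simultaneous accepting visits would lose words. Here it does not, by the second part of Lemma 3.

*Cause Automaton.* The NBA $\mathcal A_{\mathsf D}$ over $2^I$ runs $\mathcal W^\#$ and supplies the actual inputs from the lasso. Its states are the pairs $(i,h)$ of a lasso position and a state of $\mathcal W^\#$. A pair is initial if $i=0$ and $h$ is initial, and accepting if $h$ is accepting. The transitions are
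$$\Delta_{\mathsf D}\big((i,h),c\big)=\{\mathit{succ}(i)\}\times\Delta_{\mathcal W}^\#\big(h,(\pi[i]\cap I,\,c)\big).$$

We arrive at the synthesis theorem, which comprises Lemmas 2–4, Corollary 1, and Proposition 3 of [8].

**Theorem 1.** *Let $\mathcal T$ be a system, $\pi\in\mathit{traces}(\mathcal T)$, $\le$ a similarity relation, and $\mathsf E\subseteq(2^{AP})^\omega$.*

1. *If $\mathsf D$ is non-empty, it is the unique cause of $\mathsf E$ on $\pi$ in $\mathcal T$. If $\mathsf D$ is empty, no set satisfies SAT, so there is no cause.*
2. *If $\pi$ is lasso-shaped, and $\mathsf E$ and $\le$ are given by NBAs $\mathcal A_{\mathsf E}$ and $\mathcal A_\le$, then one can construct an NBA for $\mathsf D$ with*
$$|\pi|\cdot(4N+2)^N\ \text{ states, where }\ N=|\mathcal T|\cdot|\mathcal A_\le|\cdot(4|\mathcal A_{\mathsf E}|+2)^{|\mathcal A_{\mathsf E}|}.$$
*In particular, its size is in $|\pi|\cdot 2^{\widetilde{\mathcal O}(2^{\widetilde{\mathcal O}(|\mathcal A_{\mathsf E}|)}\cdot|\mathcal A_\le|\cdot|\mathcal T|)}$.*

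*Proof.* The first claim is Lemma 1. For the second, $\mathcal A_{\mathsf D}$ accepts $\rho$ iff $\mathcal W^\#$ accepts $(\pi|_I,\rho)$. By Lemma 3, this holds iff $\mathcal W$ rejects $(\pi|_I,\rho)$, and by Lemma 4 iff $\rho\in\mathsf D$. The size follows from $|\mathcal W|=N$ and $(4m+2)^m=2^{\mathcal O(m\log m)}$. ∎

*Remark 2.* As in [8], the bound stays doubly exponential if the effect is an LTL formula $\varphi$. There is an NBA for $\neg\varphi$ with $2^{\mathcal O(|\varphi|)}$ states [19], which replaces $\mathcal A_{\mathsf E}^\#$. In this case, $\mathcal W$ needs the usual extra bit to wait for its two acceptance conditions in turn.

*Remark 3.* Theorem 1 implies Büchi complementation, so every proof of it must prove or import a complementation result. View an NBA $\mathcal A$ with one initial state as a system whose inputs encode the letters and whose only output marks the accepting states. Add a fresh input $z$ that always leads to an unmarked sink. Take $\pi=\{z\}^\omega$, the effect "finitely many marks", and $\xi\le_\pi\rho$ iff $\xi\in\{\pi|_I,\rho\}$. Then ${\uparrow}\mathsf B=\mathsf B=\mathcal L(\mathcal A)$, so the words of $\mathsf D$ without $z$ form the complement of $\mathcal L(\mathcal A)$.

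## 6 Related Work

Coenen et al. [6] define temporal causality and show how to check a given cause. Beutner et al. [2] search for causes by sketching. Definition 1, the set $\mathsf D$, and Theorem 1 with its asymptotic bound are due to Finkbeiner et al. [8]. So is the idea of inserting the lasso last, which keeps the bound linear in $|\pi|$.

Carelli et al. [5] take the characterization and the general upper bound from [8]. They improve the bound for subclasses of effects, and prove lower bounds that are doubly exponential in the effect and exponential in the system. Their version of CF does not require the closer trace to lie outside the cause, and thus amounts to the inclusion $\mathsf D\subseteq\mathsf C$ that we derive in Lemma 1. Frenkel and Rutman Moshe [10] give automata constructions for the related notion of sufficient reasons.

The closest relatives of our counting automaton are the progress measures of Klarlund [12] and the rankings of Kupferman and Vardi [13], which Schewe [16] refines. We take from this line of work the use of bounded monotone annotations, and of parity to exclude accepting visits. Kupferman and Vardi obtain ranks by repeatedly deleting vertices from the run graph, and check them with an additional breakpoint set. Our values are block counts, and acceptance can be read off from the values alone. The price is a larger base, $4n+2$ instead of Schewe's roughly $0.76n$, which does not affect the asymptotic bound of [8].

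Two further ideas have earlier sources. Asking whether two deterministic computations eventually merge goes back to McNaughton [14]. For sets of states reached through accepting visits, such comparisons underlie the constructions of Safra [15] and of Courcoubetis and Yannakakis [7]. Keeping the largest number of visits for each state is familiar from bounded synthesis [9]. We are not aware of an earlier use of their combination in Lemmas 2 and 3.

Other routes to complementation include ordered tuples of state sets with additional markings [1, 11], and Büchi's original method [4], which also cuts words into blocks. The latter can be justified without Ramsey's theorem, as Tsay and Vardi [18] explain. Its standard form has $2^{\mathcal O(n^2)}$ states [17], which is too large for Theorem 1 without the further refinements of Breuers et al. [3].

## 7 Conclusion

We have proved the cause-synthesis theorem, with its size bound, from two elementary facts. The counterfactual condition has a least solution, and a strict chain of non-empty subsets of an $n$-element set has at most $n$ members. Our aim was a simple proof, and we have not evaluated the counting automaton experimentally.

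## A Appendix: Proofs of the Lemmas

**Lemma 1.** *If $\pi|_I\in\mathsf B$, then $\mathsf D$ is empty and no set satisfies SAT. Otherwise, $\mathsf D$ is non-empty and is the unique cause of $\mathsf E$ on $\pi$ in $\mathcal T$.*

*Proof.* We use (1). If $\mathsf C$ satisfies CF, then $\overline{\mathsf C}\subseteq{\uparrow}\mathsf B$, that is, $\mathsf D\subseteq\mathsf C$. The set $\mathsf D$ itself satisfies CF, because $\mathsf B\cap\overline{\mathsf D}=\mathsf B$. So $\mathsf D$ is the least set satisfying CF.

Recall that $\pi|_I$ is the least element of $\le_\pi$. If $\pi|_I\in\mathsf B$, then SAT fails for every set, and ${\uparrow}\mathsf B=(2^I)^\omega$. Otherwise $\pi|_I\notin{\uparrow}\mathsf B$, so $\mathsf D$ contains $\pi|_I$ and satisfies SAT. It is then the least set satisfying SAT and CF, and hence the only minimal one. ∎

**Lemma 2.** *Let $w\notin\mathcal L(\mathcal A)$ and let $H\subseteq\mathbb N$ be infinite. There are cuts with $t_1,t_2,\ldots\in H$ such that every finite run on $w$ visits $F$ in at most $2n$ blocks.*

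*Proof.* Call $v=(q,t)$ a *visit at time $t$* if $q\in F$ and some finite run on $w$ is in $q$ at time $t$. For $\tau\ge t$, let $R_\tau(v)$ be the set of states reachable from $q$ by reading $w[t]\ldots w[\tau-1]$. A visit $u=(q',t')$ *follows* $v$ if $t'>t$ and $q'\in R_{t'}(v)$. In that case, $R_\tau(u)\subseteq R_\tau(v)$ for all $\tau\ge t'$. Let $M(v)$ be the set of visits $u$ that follow $v$ and satisfy $R_\tau(u)=R_\tau(v)$ for some $\tau$, and hence for all larger $\tau$.

*Each $M(v)$ is finite.* Suppose not, so that $M(v)$ contains arbitrarily late visits. Every $u\in M(v)$ eventually reaches the same states as $v$, so it is followed by all sufficiently late members of $M(v)$. This gives an infinite sequence of visits, each following the previous one. Connecting them yields an accepting run on $w$, a contradiction.

*The cuts.* Let $t_0=0$. Given $t_i$, choose $t_{i+1}\in H$ larger than $t_i$ and later than all members of $M(v)$, for each of the finitely many visits $v$ before time $t_i$. Then $M(v)$ always lies within the block of $v$ and the next one.

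*The bound.* Suppose that a finite run visits $F$ in $2n+1$ blocks. Pick visits $v_0,\ldots,v_n$ of this run from the first, third, …, $(2n+1)$-st of these blocks. Each $v_{j+1}$ follows $v_j$ and lies at least two blocks later, so $v_{j+1}\notin M(v_j)$. At the time $\tau$ of $v_n$, we therefore have
$$Q\supseteq R_\tau(v_0)\supsetneq R_\tau(v_1)\supsetneq\cdots\supsetneq R_\tau(v_n)\neq\emptyset .$$
This contradicts $|Q|=n$. ∎

**Lemma 3.** *The automaton $\mathcal A^\#$ accepts exactly the words $w\notin\mathcal L(\mathcal A)$. Moreover, for every such $w$ and every infinite $H\subseteq\mathbb N$, it has a run on $w$ that is in an accepting state at infinitely many times in $H$.*

*Proof.* Let $g_0g_1\ldots$ be an accepting run of $\mathcal A^\#$ on $w$, and let $q_0q_1\ldots$ be any infinite run of $\mathcal A$ on $w$. The values $g_t(q_t)$ are defined, non-decreasing, and bounded, so they are eventually constant. The constant is even, because infinitely many $g_t$ are accepting. From then on $q_t\notin F$, since otherwise the value would increase. Hence $w\notin\mathcal L(\mathcal A)$.

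Conversely, let $w\notin\mathcal L(\mathcal A)$, let $H$ be infinite, and take the cuts of Lemma 2. Give every finite run of $\mathcal A$ on $w$ a counter that starts at $0$. In the step from time $t$ to $t+1$:

1. add one if $q_t\in F$ and the counter is even;
2. then add one if $t+1$ is a cut and the counter is odd.

The counter is even at every cut. It grows by at most two in a block in which the run visits $F$, and does not change in other blocks. By Lemma 2, it never exceeds $4n$.

Let $g_t(q)$ be the largest counter of a run $q_0\ldots q_t$ with $q_t=q$, and leave it undefined if there is no such run. Then $g_0$ is initial. Given $p\in\operatorname{dom}g_t$ and $q\in\Delta(p,w[t])$, extend a run that attains $g_t(p)$ by the state $q$. This shows that $g_{t+1}(q)$ is defined and at least $g_t(p)$, and strictly larger if $p\in F$ and $g_t(p)$ is even. So $g_0g_1\ldots$ is a run of $\mathcal A^\#$ on $w$. It is in an accepting state at all the cuts $t_1,t_2,\ldots\in H$. ∎

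**Lemma 4.** *The automaton $\mathcal W$ accepts $(\pi|_I,\rho)$ iff $\rho\notin\mathsf D$.*

*Proof.* "⇒": Take an accepting run $(s_t,r_t,g_t)_{t\in\mathbb N}$ with guessed inputs $b_t$, and let $\sigma[t]=b_t\cup l(s_{t+1})$. The first component shows that $\sigma\in\mathit{traces}(\mathcal T)$. The second is an accepting run of $\mathcal A_\le$, so $\sigma|_I\le_\pi\rho$. The third is an accepting run of $\mathcal A_{\mathsf E}^\#$, so $\sigma\notin\mathsf E$ by Lemma 3. Hence $\rho\in{\uparrow}\mathsf B=\overline{\mathsf D}$.

"⇐": Take $\sigma\in\mathit{traces}(\mathcal T)\setminus\mathsf E$ with $\sigma|_I\le_\pi\rho$. Choose states $s_0s_1\ldots$ of $\mathcal T$ that produce $\sigma$, and an accepting run $r_0r_1\ldots$ of $\mathcal A_\le$ on $(\pi|_I,\sigma|_I,\rho)$. Let $H$ be the infinite set of times at which $r_t$ is accepting. By Lemma 3, $\mathcal A_{\mathsf E}^\#$ has a run $g_0g_1\ldots$ on $\sigma$ such that $g_t$ is accepting for infinitely many $t\in H$. Then $(s_t,r_t,g_t)_{t\in\mathbb N}$ is an accepting run of $\mathcal W$ on $(\pi|_I,\rho)$. ∎
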